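\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Not}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\AMod}{A\text{-}\mathrm{Mod}_{\cat D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[Finite \'etale morphisms: a short proof]{A short proof of the
characterization of finite \'etale morphisms in tensor triangular geometry}
\author{Claude}
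\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Sanders's characterization of the finite \'etale
morphisms between rigidly-compactly generated tensor-triangulated categories.
Its main step identifies the separability idempotents of a rigid commutative
algebra $A$ with the $A$-linear retractions of the map $A\to DA$ defined by the
trace form. The equivalence with the category of modules is then obtained by
lifting idempotents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of \cite{San22}, which
recognizes the finite \'etale morphisms among the geometric functors between
rigidly-compactly generated tensor-triangulated categories. Our setting is that
of \cite{BDS16}. The prototype for the theorem is a classical fact of
commutative algebra:

\begin{Thm}\label{thm:classical}
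Let $R$ be a commutative ring and $A$ a commutative $R$-algebra that is finitely
generated and projective as a module. Then $A$ is separable if and only if the
bilinear form $(a,b)\mapsto \tr_{A/R}(ab)$ identifies $A$ with $\Hom_R(A,R)$.
\end{Thm}

This is a special case of Proposition~\ref{prop:trace} below. The algebras in
question are the finite \'etale $R$-algebras. By analogy, a geometric functor is
called finite \'etale when it is given by extending scalars to a compact
commutative separable algebra (Definition~\ref{def:etale}). The counterpart of
$\Hom_R(A,R)$ is the relative dualizing object $\omega_f$, and the statement to
be proved is:

\begin{Thm}[Sanders {\cite[Theorem~4.8]{San22}}]\label{thm:main}
For a geometric functor $f^*\colon\cat D\to\cat C$ between rigidly-compactly
generated tensor-triangulated categories to be finite \'etale, it is necessary
and sufficient that
\begin{enumerate}
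\item[(a)] its right adjoint $f_*$ preserve compact objects
(Grothendieck--Neeman duality);
\item[(b)] $f_*$ be conservative; and
\item[(c)] the morphism $\theta\colon\unit_{\cat C}\to\omega_f$ adjoint to the
trace map of $f_*\unit_{\cat C}$ be invertible.
\end{enumerate}
\end{Thm}

The definitions are recalled in Section~\ref{sec:etale}. We keep Sanders's idea
of reading (c) as the nondegeneracy of a trace form. To carry it out, he
develops the theory of strongly separable algebras by means of string diagrams
\cite[Section~2]{San22}, proves a tensor version \cite[Proposition~3.8]{San22}
of the triangulated monadicity theorem of \cite{DS18}, and invokes Balmer's
separable Neeman--Thomason theorem \cite[Theorem~4.2]{Bal16}. These results have
wider scope than Theorem~\ref{thm:main} requires, and we use none of them.

In Section~\ref{sec:trace} we regard a map $\kappa\colon\unit\to A\otimes A$ as
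a map $s\colon DA\to A$. One axiom for a separability idempotent then says that
$s$ is $A$-linear, and the other says that $s$ sends the trace to~$1$. This
gives both directions of the trace form criterion at once, and strong
separability never arises. In Section~\ref{sec:modules} we check by hand that
the comparison functor to $A$-modules is an equivalence, without Verdier
quotients, Kleisli categories or idempotent completions. In
Section~\ref{sec:etale} we deduce the theorem from an isomorphism
$f_*f^!\cong DA\otimes-$, which accounts for both (a) and (c).
Section~\ref{sec:example} contains an example. All that we quote is the
background surrounding the definitions, which is listed in
Remark~\ref{rem:modules}, Notation~\ref{not:adjunction} and
Terminology~\ref{ter:geometric}.

\section{Separable algebras and trace forms}\label{sec:trace}

We first show that a rigid commutative algebra is separable exactly when its
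trace form is nondegenerate. In this generality the statement is
\cite[Corollary~2.38]{San22}. Algebras with nondegenerate trace form are also
studied, in linear tensor categories, in \cite[Section~4]{HS23} and
\cite[Section~6.4]{CEO23}.

\begin{Ter}
In this section $(A,\mu,u)$ is a commutative algebra in a symmetric monoidal
category with symmetry~$\tau$. We suppress associativity and unit constraints.
When $A$ is rigid, we write $DA$ for its dual, with coevaluation
$\eta\colon\unit\to DA\otimes A$ and evaluation
$\epsilon\colon A\otimes DA\to\unit$. The triangle identities
$(\epsilon\otimes1)(1\otimes\eta)=\id_A$ and
$(1\otimes\epsilon)(\eta\otimes1)=\id_{DA}$ give the usual bijections
\begin{align}
\Hom(X,DA\otimes Y)&\xrightarrow{\sim}\Hom(A\otimes X,Y),
 & g&\mapsto g^\flat:=(\epsilon\otimes1)(1\otimes g),\label{eq:flat}\\
\Hom(X\otimes DA,Y)&\xrightarrow{\sim}\Hom(X,Y\otimes A),
 & h&\mapsto h^\sharp:=(h\otimes1)(1\otimes\eta).\label{eq:sharp}
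\end{align}
\end{Ter}

\begin{Def}
We call $A$ \emph{separable} if it has a \emph{separability idempotent}, that
is, a map $\kappa\colon\unit\to A\otimes A$ with
\begin{enumerate}
\item[($\kappa1$)] $\mu\kappa=u$;
\item[($\kappa2$)] $(1\otimes\mu)(\kappa\otimes1)=(\mu\otimes1)(1\otimes\kappa)$.
\end{enumerate}
Equivalently, $\mu$ has a bimodule section $\sigma$. The section is the map in
($\kappa2$), and $\kappa=\sigma u$.
\end{Def}

\begin{Def}\label{def:trace}
Suppose $A$ is rigid. Its \emph{trace map} is
\[
\tr:=\epsilon(\mu\otimes1)(1\otimes\tau\eta)\colon A\to\unit,
\]
and its \emph{trace form} is $\tr\circ\mu$. Define $t\colon A\to DA$ and
$\rho\colon A\otimes DA\to DA$ by
\[
t^\flat=\tr\circ\mu\qquad\text{and}\qquad\rho^\flat=\epsilon(\mu\otimes1).
\]
Thus $\rho$ is the usual action of $A$ on its dual, which for ordinary rings
reads $(a\phi)(b)=\phi(ba)$. The trace form is \emph{nondegenerate} if $t$ is
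invertible.
\end{Def}

\begin{Lem}\label{lem:identities}
If $A$ is rigid, then
\[
\textup{(i)}\ \ t\mu=\rho(1\otimes t),\qquad
\textup{(ii)}\ \ tu=\rho\tau\eta,\qquad
\textup{(iii)}\ \ (\rho\otimes1)(1\otimes\eta)=(1\otimes\mu)(\eta\otimes1).
\]
\end{Lem}

\begin{proof}
Apply the bijection \eqref{eq:flat}. The two sides of (i) become
$\tr\circ\mu(1\otimes\mu)$ and
$\epsilon(\mu\otimes t)=\tr\circ\mu(\mu\otimes1)$, which agree by associativity.
The two sides of (ii) become $\tr\circ\mu(1\otimes u)$ and
$\epsilon(\mu\otimes1)(1\otimes\tau\eta)$, which both equal $\tr$. The two sides
of (iii) become $(\epsilon\otimes1)(\mu\otimes\eta)$ and
$(\epsilon\otimes\mu)(1\otimes\eta\otimes1)$, which both equal $\mu$ by the
first triangle identity.
\end{proof}

\begin{Prop}\label{prop:trace}
A rigid commutative algebra $A$ is separable if and only if $t\colon A\to DA$ is
invertible.
\end{Prop}

\begin{proof}
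By \eqref{eq:sharp}, the formula $\kappa=(s\otimes1)\eta$ is a bijection between
maps $s\colon DA\to A$ and maps $\kappa\colon\unit\to A\otimes A$. We have
\[
(s\rho)^\sharp=(1\otimes\mu)(\kappa\otimes1)
\qquad\text{and}\qquad
\bigl(\mu(1\otimes s)\bigr)^\sharp=(\mu\otimes1)(1\otimes\kappa),
\]
the first by Lemma~\ref{lem:identities}(iii) and the second by definition. Hence
($\kappa2$) holds if and only if $s\rho=\mu(1\otimes s)$, that is, if and only
if $s$ is $A$-linear. In that case, Lemma~\ref{lem:identities}(ii) gives
\begin{equation}\label{eq:key}
stu=s\rho\tau\eta=\mu(1\otimes s)\tau\eta=\mu\tau\kappa=\mu\kappa.
\end{equation}
Moreover, $st\colon A\to A$ is then $A$-linear by
Lemma~\ref{lem:identities}(i), so it is the identity if and only if $stu=u$. By
\eqref{eq:key}, this is ($\kappa1$). Thus \emph{separability idempotents
correspond bijectively to $A$-linear retractions of~$t$}.

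If $t$ is invertible, its inverse is such a retraction. Conversely, suppose
$st=\id$. The trace form is symmetric because $\mu\tau=\mu$, which means that
$Dt=t$ under the identification $DDA\cong A$. So $t\circ Ds=D(st)=\id$, and $t$
has an inverse on each side.
\end{proof}

\begin{Rem}
For ordinary rings, Lemma~\ref{lem:identities}(ii) is the familiar formula
$\tr=\sum_i e_i\cdot e_i^*$ in terms of dual bases, and the elements $\mu\kappa$
with $\kappa$ satisfying ($\kappa2$) form the Noether different. It is classical
that this ideal is obtained by evaluating the $A$-linear maps $\Hom_R(A,R)\to A$
at the trace; see \cite[Tag~0BVK]{Stacks} and compare \cite{AB59}. The proof
above carries that idea over to symmetric monoidal categories.
\end{Rem}

\section{Separable algebras and module categories}\label{sec:modules}

We next explain how to recognize extension-of-scalars along a separable algebra.

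\begin{Ter}
A \emph{tensor-triangulated functor} is an exact, strong symmetric monoidal
functor. As usual, its monoidal constraints are understood to commute with
suspension, and isomorphisms of such functors to respect both structures. A
functor is \emph{conservative} if it reflects isomorphisms.
\end{Ter}

\begin{Rem}\label{rem:modules}
Let $A$ be a commutative separable algebra in an idempotent complete
tensor-triangulated category~$\cat D$. The extension-of-scalars functor
$F_A=A\otimes-\colon\cat D\to\AMod$ is left adjoint to the forgetful functor.
The definition of a finite \'etale morphism refers to the following structure on
$\AMod$, due to Balmer (\cite[Theorem~5.17]{Bal11} and
\cite[Section~1]{Bal14}), for which $F_A$ is a tensor-triangulated functor.
\begin{itemize}
\item Suspension is computed in $\cat D$, and a triangle is exact when its
underlying triangle is. This is a pre-triangulation. The octahedral axiom plays
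no role in what follows.
\item The unit object is $A$, and $M\otimes_AN$ is the coequalizer of the two
actions $A\otimes M\otimes N\rightrightarrows M\otimes N$. It is a retract of
$M\otimes N$. For $d\in\cat D$, the unit of $A$ induces an isomorphism
$M\otimes d\cong M\otimes_AF_Ad$.
\end{itemize}
\end{Rem}

\begin{Not}\label{not:adjunction}
Let $f^*\colon\cat D\to\cat C$ be a tensor-triangulated functor with right
adjoint $f_*$ and unit $\nu\colon\id\to f_*f^*$. Then $f_*$ is exact
\cite[Lemma~5.3.6]{Nee01} and lax symmetric monoidal, with structure maps
$\lambda_{x,y}\colon f_*x\otimes f_*y\to f_*(x\otimes y)$, and $\nu$ is
monoidal. The unit and counit commute with suspension. So does $\lambda$, which
is a composite of these and the constraints of~$f^*$. As in
\cite[Section~2]{BDS15}, we obtain a commutative algebra $A:=f_*\unit$ with
$\mu=\lambda_{\unit,\unit}$, a functor
\[
K\colon\cat C\to\AMod,\qquad Kx:=(f_*x,\lambda_{\unit,x}),
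\]
and natural maps
\[
\pi_{x,d}:=\lambda_{x,f^*d}\circ(1\otimes\nu_d)\colon
f_*x\otimes d\to f_*(x\otimes f^*d).
\]
The \emph{projection formula} holds if every $\pi_{x,d}$ is invertible. By its
definition, $\pi_d:=\pi_{\unit,d}$ is the $A$-linear map $F_Ad\to Kf^*d$ that
extends~$\nu_d$.
\end{Not}

\begin{Prop}\label{prop:modules}
In the situation of Notation~\ref{not:adjunction}, assume that $\cat C$ and
$\cat D$ are idempotent complete and that the projection formula holds. If $A$
is separable and $f_*$ is conservative, then $K$ is a tensor-triangulated
equivalence and $Kf^*\cong F_A$.
\end{Prop}

\begin{proof}
Let $\cat R\subseteq\cat C$ consist of the retracts of the objects $f^*d$. We
identify $F_Ad$ with $Kf^*d$ by means of~$\pi_d$. The composite
\[
\cat C(f^*d,y)\xrightarrow{K}\Hom_A(F_Ad,Ky)\cong\cat D(d,f_*y)
\]
is the adjunction bijection $g\mapsto f_*g\circ\nu_d$. Passing to retracts, we
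find that
\begin{equation}\label{eq:bijective}
K\colon\cat C(x,y)\to\Hom_A(Kx,Ky)
\text{ is bijective for all $x\in\cat R$ and $y\in\cat C$.}
\end{equation}

Every module $(M,\alpha)$ is a retract of $F_AM=Kf^*M$. Indeed, the map
$(1\otimes\alpha)(\kappa\otimes1)\colon M\to A\otimes M$ is $A$-linear by
($\kappa2$) and is a section of $\alpha$ by ($\kappa1$). By
\eqref{eq:bijective}, the resulting idempotent of $Kf^*M$ comes from an
idempotent of $f^*M$. Its image is an object $x\in\cat R$ with $Kx\cong M$. In
particular, $K$ is essentially surjective.

Now take $M=Ky$ for any $y\in\cat C$. By \eqref{eq:bijective}, the isomorphism
$Kx\cong Ky$ comes from a map $x\to y$, which is invertible because $f_*$ is
conservative. Hence $\cat R=\cat C$, and \eqref{eq:bijective} says that $K$ is
fully faithful. So $K$ is an equivalence.

It remains to see that the structure is preserved. The isomorphism
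$f_*\Sigma\cong\Sigma f_*$ is $A$-linear because $\lambda$ commutes with
suspension, so $K$ is exact because $f_*$ is. By the associativity and symmetry
of $\lambda$, the map $\lambda_{x,y}$ is $A$-linear in each variable. It
therefore descends to a map
$\bar\lambda_{x,y}\colon Kx\otimes_AKy\to K(x\otimes y)$, and these maps make
$K$ lax symmetric monoidal with $K\unit=A$. The composite
\[
f_*x\otimes d\cong Kx\otimes_AKf^*d
\xrightarrow{\ \bar\lambda\ }K(x\otimes f^*d)
\]
is the isomorphism $\pi_{x,d}$. Thus $\bar\lambda_{x,y}$ is invertible for
$y=f^*d$, and hence for every $y\in\cat R=\cat C$. Finally, the isomorphism
$\pi\colon F_A\cong Kf^*$ is monoidal and commutes with suspension, because
$\nu$ has these properties and an $A$-linear map out of $F_Ad$ is determined by
its restriction to~$d$.
\end{proof}

\begin{Rem}
Proposition~\ref{prop:modules} is the conservative case of
\cite[Proposition~3.8]{San22}. Reducing to free modules by means of retracts is
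a standard device. It is used in \cite[Lemma~2.10]{Bal15} and
\cite[Proposition~3.5]{Che15}, where the counit of the adjunction is assumed to
split, and in \cite{DS18} for triangulated monads. Because $y$ is arbitrary in
\eqref{eq:bijective}, conservativity can be applied directly, as in Beck's
monadicity theorem. No triangles are needed to prove that $K$ is an equivalence.
\end{Rem}

\section{Finite \'etale morphisms}\label{sec:etale}

We now specialize to geometric functors and prove the theorem.

\begin{Ter}\label{ter:geometric}
A tensor-triangulated category is \emph{rigidly-compactly generated} if it is
compactly generated and its compact objects are exactly its rigid objects. Such
a category has coproducts and so is idempotent complete
\cite[Proposition~1.6.8]{Nee01}. A tensor-triangulated functor
$f^*\colon\cat D\to\cat C$ between two such categories is \emph{geometric} if it
preserves coproducts. In that case there are adjunctions
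$f^*\dashv f_*\dashv f^!$ and the projection formula holds
\cite[Corollary~2.14 and Proposition~2.15]{BDS16}. We put
$\omega_f:=f^!\unit_{\cat D}$. Whenever $A=f_*\unit_{\cat C}$ is rigid, we write
$\theta\colon\unit_{\cat C}\to\omega_f$ for the adjoint of
$\tr\colon f_*\unit_{\cat C}\to\unit_{\cat D}$.
\end{Ter}

\begin{Def}[{\cite[Definition~4.2]{San22}}]\label{def:etale}
We call the geometric functor $f^*$ \emph{finite \'etale} if, for some compact
commutative separable algebra $A$ in $\cat D$, there is a tensor-triangulated
equivalence $E\colon\cat C\to\AMod$ with $Ef^*\cong F_A$.
\end{Def}

\begin{Lem}[cf.\ {\cite[Lemma~4.6]{San22}}]\label{lem:dual}
Let $f^*$ be a geometric functor such that $A=f_*\unit$ is rigid. There is a
natural isomorphism $f_*f^!d\cong DA\otimes d$ which, for $d=\unit$, identifies
$f_*\theta\colon A\to f_*\omega_f$ with $t\colon A\to DA$.
\end{Lem}

\begin{proof}
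The two adjunctions, the projection formula and \eqref{eq:flat} give natural
bijections
\[
\cat D(e,f_*f^!d)\cong\cat C(f^*e,f^!d)\cong\cat D(f_*f^*e,d)
\cong\cat D(A\otimes e,d)\cong\cat D(e,DA\otimes d),
\]
and the Yoneda lemma provides the isomorphism. Take $e=A$ and $d=\unit$, and let
$c\colon f^*A\to\unit$ be the counit. By the naturality of $\lambda$, we have
$f_*c\circ\pi_A=\mu\circ\bigl(1\otimes(f_*c\circ\nu_A)\bigr)=\mu$. So the four
bijections send
\[
f_*\theta\ \longmapsto\ \theta\circ c\ \longmapsto\ \tr\circ f_*c
\ \longmapsto\ \tr\circ\mu\ \longmapsto\ t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(\Rightarrow)$ We may assume that $f^*=F_A$ for a compact commutative separable
algebra~$A$. Then $f_*$ is the forgetful functor and $f_*\unit$ is the
algebra~$A$. The forgetful functor is conservative, which is (b). By
Proposition~\ref{prop:trace} and Lemma~\ref{lem:dual}, the map $f_*\theta$ is
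invertible. Hence so is $\theta$, which is (c).

Both $f_*$ and $f_*f^!\cong DA\otimes-$ are left adjoints and so preserve
coproducts. Since $f_*$ is conservative, $f^!$ preserves coproducts as well. For
compact $x\in\cat C$, the functor $\cat D(f_*x,-)\cong\cat C(x,f^!(-))$
therefore preserves coproducts, which is (a).

$(\Leftarrow)$ By (a), the commutative algebra $A=f_*\unit$ is compact, hence
rigid. By (c) and Lemma~\ref{lem:dual}, the map $t$ is invertible, so $A$ is
separable by Proposition~\ref{prop:trace}. By (b) and
Proposition~\ref{prop:modules}, the functor $K\colon\cat C\to\AMod$ is a
tensor-triangulated equivalence with $Kf^*\cong F_A$.
\end{proof}

\section{An example}\label{sec:example}

We end with a small case in which the identity \eqref{eq:key} computes the
map~$\theta$.

\begin{Exa}
Let $R$ be a commutative ring, let $r\in R$, and put $A=R[x]/(x^2-r)$. Since $A$
is finite and free over $R$, the base change functor
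$f^*\colon\mathrm D(R)\to\mathrm D(A)$ satisfies (a) and (b), and
$\omega_f=\Hom_R(A,R)$. Let $\delta_0,\delta_1$ be the basis dual to $1,x$. Then
$x\delta_1=\delta_0$, so there is an $A$-linear isomorphism
$s\colon\omega_f\to A$ with $s(\delta_1)=1$ and $s(\delta_0)=x$. It corresponds
to $\kappa=x\otimes1+1\otimes x$. By \eqref{eq:key}, the map $s\theta=st$ is
multiplication by $\mu\kappa=2x$. Thus $f^*$ is finite \'etale exactly when $2r$
is a unit, although $\omega_f\cong\unit$ for every~$r$. In particular, (c)
cannot be weakened to the existence of some isomorphism $\unit\cong\omega_f$.
\end{Exa}

\end{document}
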